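\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\newtheorem{convention}[theorem]{\bf{Convention}}
\newtheorem{notation}[theorem]{\bf{Notation}}

\newcommand{\Gcal}{{\mathcal{G}}}
\newcommand{\Lcal}{{\mathcal{L}}}
\newcommand{\id}{\mathord{\mathrm{id}}}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ret}{Ret}
\newcommand{\stu}{\mathbin{\natural}}

\begin{document}

\title[Solutions of the YBE with abelian permutation group]{Square-free
solutions of the Yang--Baxter equation with abelian permutation group:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, multipermutation solution, permutation group}
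\subjclass[2020]{Primary 16T25, 20B35}

\begin{abstract}
A square-free set-theoretic solution of the Yang--Baxter equation determines
a group of permutations of its underlying set. Gateva-Ivanova and Cameron
proved that if this group is abelian and has $t$ orbits, then the solution is
a strong twisted union of trivial solutions, and its multipermutation level is
at most $t$.

We give a short proof, valid for sets of any cardinality. Each orbit generates
a subgroup, and a single induction shows that an element lying in $t-k$ of
these subgroups acts trivially on the $k$th retract. The same induction bounds
the level of a strong twisted union with abelian permutation group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A linear operator $R$ on the tensor square of a vector space $V$ solves the
Yang--Baxter equation if
\[ R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23} \]
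on $V\otimes V\otimes V$. When $V$ has a basis $X$ such that $R$ permutes the
tensors $x\otimes y$ with $x,y\in X$, the equation becomes a condition on a
bijection $r$ of $X\times X$, and one speaks of a set-theoretic solution
$(X,r)$.

A nondegenerate involutive solution attaches a permutation $\Lcal_x$ of $X$
to each point $x$, and these permutations generate a group $\Gcal$.
Identifying points with the same permutation produces a new solution, the
retraction \cite{ESS}. The number of retractions needed to reach a single
point is the multipermutation level $\mpl X$. Gateva-Ivanova \cite{GI04}
conjectured that it is finite for all finite square-free solutions. This
fails in general \cite{V}, but it holds when $\Gcal$ is abelian
\cite{CJO10,GC}.

In this paper we give a simpler proof of the quantitative form of that result,
due to Gateva-Ivanova and Cameron \cite[Theorem 6.1]{GC}: if $(X,r)$ is
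square-free, of any cardinality, and $\Gcal$ is abelian with $t$ orbits, then
$X$ is a strong twisted union of its orbits, these are trivial solutions, and
$\mpl X\leq t$.

The paper is arranged as follows. Section \ref{prelim} contains the
definitions, together with proofs of the few elementary facts about them that
we need. Section \ref{abelian} contains the theorem and its proof. We apply to
the elements $g$ of $\Gcal$ the operation
\[ g\longmapsto \Lcal_{g(y)}\Lcal_y^{-1}\qquad (y\in X), \]
and count how many of the $t$ subgroups generated by the orbits contain $g$.
The operation either kills $g$ or raises the count, and only the identity has
count $t$. The companion theorem on strong twisted unions
\cite[Theorem 6.3]{GC} follows by counting with weights.

The original proof works with iterated actions, called towers. It needs a
criterion for the level in terms of towers, two lemmas for shortening them,
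and a pigeonhole argument with two cases
\cite[Theorem 7.10, Lemmas 6.13 and 6.14, Proposition 6.18]{GC}. For finite
$X$, Ced\'o, Jespers and Okni\'nski proved retractability, without stating the
bound $t$, by constructing a sequence of pairs of points and words joining
them \cite[Theorem 2.5]{CJO10}. Their argument is the closest to ours; see
Remark \ref{credit}. They later removed the square-free hypothesis for finite
$X$, using braces and radical rings \cite[Theorem 6.5]{CJO14}. Gateva-Ivanova
obtained the bound $t$ under a condition on $\Gcal$ as a braided group
\cite[Proposition 8.4, Theorem 8.5]{GI18}. Our proof uses no towers, words,
braces or braided groups, and relies on no result from these papers.
Statement numbers refer to the arXiv versions.

\section{Preliminaries on square-free solutions}
\label{prelim}

We follow the notation of \cite{GC}.

\begin{definition}
Let $X$ be a nonempty set, and write a map $r\colon X\times X\to X\times X$ as
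$r(x,y)=({}^xy,x^y)$. We call $(X,r)$ a \emph{square-free solution} if
\begin{enumerate}
\item $r^2=\id$ and $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$;
\item the maps $\Lcal_x\colon y\mapsto{}^xy$ and $y\mapsto y^x$ are bijective
for every $x\in X$;
\item $r(x,x)=(x,x)$ for every $x\in X$.
\end{enumerate}
Its \emph{permutation group} is
$\Gcal=\langle\Lcal_x\mid x\in X\rangle\leq\Sym(X)$. The solution is
\emph{trivial} if $r(x,y)=(y,x)$ for all $x,y$.
\end{definition}

\begin{convention}
Throughout, $(X,r)$ is a square-free solution, finite or infinite.
\end{convention}

We need two standard identities (see, for example, \cite{GIM}):
\begin{equation}
\label{basic}
\Lcal_x\Lcal_y=\Lcal_{{}^xy}\,\Lcal_{x^y},\qquad\qquad x^y=\Lcal_y^{-1}(x).
\end{equation}
The first is the first coordinate of the braid relation. For the second, put
$(u,v)=r(x,y)$. Then
$\Lcal_x\Lcal_y(v)=\Lcal_u\Lcal_v(v)=\Lcal_u(v)=x=\Lcal_x(x)$, since
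$r(u,v)=(x,y)$. Hence $\Lcal_y(v)=x$.

\begin{notation}
A nonempty $\Gcal$-invariant subset $Y$ of $X$ is itself a square-free
solution, by (\ref{basic}). We put
$\Gcal(Y)=\langle\Lcal_y\mid y\in Y\rangle\leq\Gcal$.
\end{notation}

\begin{definition}\cite{GIM,GC}
Let $X$ be a disjoint union of $\Gcal$-invariant subsets $Y_1,\dots,Y_s$. It
is their \emph{strong twisted union}, written $X=Y_1\stu\cdots\stu Y_s$, if
\begin{equation}
\label{stu}
\Lcal_{{}^xy}|_{Y_i}=\Lcal_y|_{Y_i}\qquad
\text{for all } x\in Y_i,\ y\in Y_j,\ i\neq j.
\end{equation}
\end{definition}

By the second identity in (\ref{basic}), this is condition \textbf{stu} of
\cite[Definitions 3.7 and 3.8]{GC}. The other requirement made there is that
the mutual actions of the $Y_i$ respect the relations $xy={}^xy\cdot x^y$.
It holds automatically, by (\ref{basic}).

\begin{definition}\cite{ESS}
Write $x\sim y$ if $\Lcal_x=\Lcal_y$. The \emph{retraction} $\Ret X$ is the
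solution induced by $r$ on $X/{\sim}$. Put $\Ret^0X=X$ and
$\Ret^{k+1}X=\Ret(\Ret^kX)$. If some $\Ret^mX$ is a single point, then $X$ is
a \emph{multipermutation solution}, and the least such $m$ is its \emph{level}
$\mpl X$.
\end{definition}

The retraction is well defined because, for fixed $x$, (\ref{basic}) expresses
both $\Lcal_{{}^xy}=\Lcal_x\Lcal_y\Lcal_{x^y}^{-1}$ and
$\Lcal_{y^x}=\Lcal_{{}^yx}^{-1}\Lcal_y\Lcal_x$ in terms of $\Lcal_y$ alone.
Thus each $\Lcal_x$ permutes the $\sim$-classes, and $\Ret X$ is again a
square-free solution. Iterating, $\Gcal$ acts on every $\Ret^kX$.

\begin{notation}
Let $K_k$ be the kernel of the action of $\Gcal$ on $\Ret^kX$, so that
$K_0=1$. For $g\in\Gcal$ and $y\in X$ put
\[ \partial_yg=\Lcal_{g(y)}\Lcal_y^{-1}. \]
\end{notation}

By definition, $x$ and $y$ have the same image in $\Ret^kX$ exactly when
$\Lcal_x$ and $\Lcal_y$ act in the same way on $\Ret^{k-1}X$. Taking $x=g(y)$
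gives, for $k\geq1$,
\begin{equation}
\label{kernel}
g\in K_k\quad\Longleftrightarrow\quad
\partial_yg\in K_{k-1}\ \text{ for all } y\in X.
\end{equation}
Likewise, $\Ret^mX$ is a point exactly when all the $\Lcal_x$ induce one and
the same permutation of $\Ret^{m-1}X$. This permutation must be the identity,
since $\Lcal_x$ fixes $x$. So, for $m\geq1$,
\begin{equation}
\label{level}
\mpl X\leq m\quad\Longleftrightarrow\quad
\Lcal_x\in K_{m-1}\ \text{ for all } x\in X.
\end{equation}

\section{Solutions whose permutation group is abelian}
\label{abelian}

We first state the main theorem and its companion.

\begin{theorem}[{\cite[Theorem 6.1]{GC}}]
\label{A}
Let $(X,r)$ be a square-free solution of any cardinality. Assume that $\Gcal$
is abelian and has finitely many orbits $X_1,\dots,X_t$. Then
\begin{enumerate}
\item every $X_i$ is a trivial solution;
\item $X=X_1\stu\cdots\stu X_t$;
\item $X$ is a multipermutation solution, and $\mpl X\leq t$.
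\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.3]{GC} for $s=2$}]
\label{B}
Let $X=Y_1\stu\cdots\stu Y_s$ be a square-free solution with $\Gcal$ abelian.
\begin{enumerate}
\item If $\mpl Y_i\leq m_i$ for positive integers $m_1,\dots,m_s$, then
\[\mpl X\leq m_1+\cdots+m_s.\]
\item If $\Gcal$ has finitely many orbits, then $X$ and all the $Y_i$ are
multipermutation solutions.
\end{enumerate}
\end{theorem}

\begin{remark}
The $m_i$ must be positive, so a one-point part has to be counted as having
level $1$ in the inequality of \cite[Theorem 6.3]{GC}. Indeed, the solution
$\{a,b\}\stu\{c\}$ with $\Lcal_a=\Lcal_b=\id$ and $\Lcal_c=(a\;b)$ has
level~$2$, while its parts have levels $1$ and $0$.
\end{remark}

\subsection{The subgroup generated by an invariant subset}

From here on $\Gcal$ is abelian. We need one lemma.

\begin{lemma}
\label{key}
Let $Y$ be a $\Gcal$-invariant subset, $g\in\Gcal$ and $y\in X$. If $y\in Y$
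or $g\in\Gcal(Y)$, then $\partial_yg\in\Gcal(Y)$.
\end{lemma}

\begin{proof}
If $y\in Y$, then both factors of $\partial_yg$ lie in $\Gcal(Y)$.

Now let $y$ be arbitrary. For $x\in Y$ we have $x^y\in Y$, so modulo
$\Gcal(Y)$ the identity (\ref{basic}) reads $\Lcal_y\equiv\Lcal_{{}^xy}$.
The map $X\to\Gcal/\Gcal(Y)$, $y\mapsto\Lcal_y\Gcal(Y)$, is therefore
invariant under the generators $\Lcal_x$ of $\Gcal(Y)$, and hence under every
$g\in\Gcal(Y)$.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
Put $H_i=\Gcal(X_i)$.

(1) For $x\in X_i$ and $g\in\Gcal$ we have $\Lcal_xg(x)=g\Lcal_x(x)=g(x)$.
Thus \emph{$H_i$ fixes $X_i$ pointwise}, and $X_i$ is trivial by
(\ref{basic}).

(2) For $x\in X_i$ and $y\in X$, Lemma \ref{key} gives
$\Lcal_{{}^xy}\Lcal_y^{-1}\in H_i$. This element fixes $X_i$ pointwise, which
is (\ref{stu}).

(3) We show by induction on $k\geq0$ that
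\[
\text{\emph{if $g\in H_i$ for at least $t-k$ indices $i$, then $g\in K_k$.}}
\]
For $k=0$, the element $g$ fixes every orbit pointwise, so $g=1$. Let
$k\geq1$, and take any $y\in X$, say $y\in X_j$. If $g\in H_j$, then $g(y)=y$
and $\partial_yg=1$. If $g\notin H_j$, then by Lemma \ref{key} the element
$\partial_yg$ lies in $H_j$ as well as in every $H_i$ containing $g$, which
makes at least $t-k+1$ indices. In both cases $\partial_yg\in K_{k-1}$, so
$g\in K_k$ by (\ref{kernel}).

Every $\Lcal_x$ lies in some $H_i$, and hence in $K_{t-1}$. By (\ref{level}),
$\mpl X\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The group $\Gcal(Y_i)$ acts on $\Ret^kY_i$, through the permutation group of
the solution $Y_i$. Let $K_k^i\leq\Gcal(Y_i)$ be the kernel of this action.
Then (\ref{kernel}) and (\ref{level}) hold with $Y_i$, $\Gcal(Y_i)$, $K^i_k$
in place of $X$, $\Gcal$, $K_k$.

(1) By (\ref{level}), $K^i_{m_i-1}=\Gcal(Y_i)$. For $g\in\Gcal$ define
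\[
w_i(g)=\begin{cases}
\min\{k\mid g\in K_k^i\}&\text{if } g\in\Gcal(Y_i),\\
m_i&\text{otherwise,}
\end{cases}
\qquad\quad w(g)=\sum_{i=1}^s w_i(g).
\]
Thus $w_i(g)<m_i$ exactly when $g\in\Gcal(Y_i)$, and $w_i(g)=0$ implies that
$g$ fixes $Y_i$ pointwise.

We show by induction on $k$ that $w(g)\leq k$ implies $g\in K_k$. If $k=0$,
then $g=1$. Let $k\geq1$, take $y\in Y_j$, and put $h=\partial_yg$. By
(\ref{kernel}) it suffices to show that $h\in K_{k-1}$. If $w_j(g)=0$, then
$h=1$. Otherwise it suffices to show that $w(h)<w(g)$, and we compare the
terms.
\begin{itemize}
\item We have $w_j(h)<w_j(g)$. If $g\notin\Gcal(Y_j)$, this holds because
$h\in\Gcal(Y_j)$. If $g\in\Gcal(Y_j)$, it is (\ref{kernel}) for $Y_j$.
\item For $i\neq j$ we have $w_i(h)\leq w_i(g)$. This is clear if
$g\notin\Gcal(Y_i)$. If $g\in\Gcal(Y_i)$, then $h\in\Gcal(Y_i)$ by Lemma
\ref{key}. By (\ref{stu}), the map $z\mapsto\Lcal_z|_{Y_i}$ on $Y_j$ is
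invariant under the generators of $\Gcal(Y_i)$, and hence under $g$. So $h$
fixes $Y_i$ pointwise, and $w_i(h)=0$.
\end{itemize}
This completes the induction. Every $\Lcal_x$ lies in some $\Gcal(Y_i)$, so
$w(\Lcal_x)\leq m_1+\cdots+m_s-1$, and (\ref{level}) gives the bound.

(2) If there are $t$ orbits, then $\mpl X\leq t$ by Theorem \ref{A}. Induction
on $k$, using (\ref{kernel}) for $X$ and for $Y_i$, gives
$K_k\cap\Gcal(Y_i)\subseteq K_k^i$. Taking $k=t-1$ and applying (\ref{level}),
we get $\mpl Y_i\leq t$.
\end{proof}

\begin{remark}
\label{credit}
The proof of Theorem \ref{A}(1) is the usual one, found in
\cite[Corollary 2.3]{CJO10} and \cite[Lemma 6.16]{GC}. The idea of gaining one
orbit at each step, while keeping those already gained, comes from the proof
of \cite[Theorem 2.5]{CJO10}. Lemma \ref{key} is a form of
\cite[Lemma 2.4]{CJO10}, with equality on an orbit replaced by congruence
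modulo a subgroup. The simplification lies in following one group element
through the subgroups $H_i$ and the kernels $K_k$, instead of a pair of points
and the words that join them. This removes the computations and the finiteness
of $X$, and yields the bound $t$ directly.

The argument also has a reading in Rump's theory of braces \cite{R}. There
$\partial_yg$ plays the role of the product $g*\Lcal_y$, Lemma \ref{key}
corresponds to $\Gcal(Y)$ being an ideal, and the induction mirrors the
nilpotence of a ring which is a finite sum of ideals of square zero. For
braces which are sums of two trivial left ideals, compare
\cite[Theorem 2.5]{JKVV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJO10} F. Ced\'o, E. Jespers and J. Okni\'nski,
\emph{Retractability of set theoretic solutions of the Yang--Baxter equation},
Adv. Math. \textbf{224} (2010), 2472--2484; arXiv:0903.3478.

\bibitem{CJO14} F. Ced\'o, E. Jespers and J. Okni\'nski,
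\emph{Braces and the Yang--Baxter equation},
Comm. Math. Phys. \textbf{327} (2014), 101--116; arXiv:1205.3587.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev,
\emph{Set-theoretical solutions to the quantum Yang--Baxter equation},
Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{GI04} T. Gateva-Ivanova,
\emph{A combinatorial approach to the set-theoretic solutions of the
Yang--Baxter equation}, J. Math. Phys. \textbf{45} (2004), 3828--3858.

\bibitem{GI18} T. Gateva-Ivanova,
\emph{Set-theoretic solutions of the Yang--Baxter equation, braces and
symmetric groups}, Adv. Math. \textbf{338} (2018), 649--701; arXiv:1507.02602.

\bibitem{GC} T. Gateva-Ivanova and P. Cameron,
\emph{Multipermutation solutions of the Yang--Baxter equation},
Comm. Math. Phys. \textbf{309} (2012), 583--621; arXiv:0907.4276 (July 2009).

\bibitem{GIM} T. Gateva-Ivanova and S. Majid,
\emph{Matched pairs approach to set theoretic solutions of the Yang--Baxter
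equation}, J. Algebra \textbf{319} (2008), 1462--1529.

\bibitem{JKVV} E. Jespers, {\L}. Kubat, A. Van Antwerpen and L. Vendramin,
\emph{Factorizations of skew braces},
Math. Ann. \textbf{375} (2019), 1649--1663; arXiv:1905.05886.

\bibitem{R} W. Rump,
\emph{Braces, radical rings, and the quantum Yang--Baxter equation},
J. Algebra \textbf{307} (2007), 153--170.

\bibitem{V} L. Vendramin,
\emph{Extensions of set-theoretic solutions of the Yang--Baxter equation and a
conjecture of Gateva-Ivanova},
J. Pure Appl. Algebra \textbf{220} (2016), 2064--2076.

\end{thebibliography}

\end{document}
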